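# A short proof of the Polishchuk–Positselski comparison theorem for Hochschild (co)homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a curved DG-category and $C$ the DG-category of finitely generated projective curved $B$-modules. Polishchuk and Positselski proved that, under a "resolution of the diagonal" condition, the ordinary Hochschild (co)homology of $C$ is the Hochschild (co)homology of the second kind of $B$. We give a short proof in the original generality. On modules of bounded flat or projective dimension, the cone of the comparison map is computed by a single acyclic DG-module, the tail of a resolution of the coefficients. This observation replaces the theory of derived categories of the second kind in the original proof. We also obtain a necessary and sufficient condition for the comparison in cohomology, with no finiteness assumption.

## 1. Results

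### 1.1. Conventions

Fix a commutative ring $k$. Gradings take values in any abelian group with a distinguished element $1$ and a sign rule, as in [PP, §1.1]. The usual examples are $\mathbb Z$ and $\mathbb Z/2$.

A *CDG-category* $B$ is a small graded $k$-linear category with a derivation $d$ of degree $1$ and closed endomorphisms $h_X$ of degree $2$ such that $d^2b=hb-bh$. Its left modules, right modules and bimodules carry compatible derivations satisfying, respectively,
$$d^2m=hm,\qquad d^2m=-mh,\qquad d^2m=hm-mh.$$
A bimodule is the same as a left, or a right, module over $B^e=B\otimes_kB^{\mathrm{op}}$. The case $h=0$ gives DG-categories and DG-modules.

Modules form a DG-category with a triangulated homotopy category. Maps in exact sequences are closed of degree $0$. The terms *graded-flat*, *graded-projective* and *graded-injective*, as well as flat and projective dimension, refer to the underlying graded module.

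Let $C$ be a small model of the DG-category of finitely generated graded-projective right $B$-modules. Hochschild homology and cohomology are
$$HH_*(C,M)=H\operatorname{Tor}^{C^e}(C,M),\qquad HH^*(C,M)=H\operatorname{Ext}_{C^e}(C,M).$$
The groups $HH^{II}_*$ and $HH^{II,*}$, for $B$ or $C$, are defined in the same way from Tor and Ext of the second kind. Section 2 recalls these functors and the comparison maps
$$c_*\colon HH_*(C,M)\to HH^{II}_*(C,M),\qquad c^*\colon HH^{II,*}(C,M)\to HH^*(C,M).$$
In [PP] the morphism modules of $B$ are $k$-flat and, for the comparison, $k$ has finite weak dimension. These assumptions ensure that the formulas give the usual Hochschild groups. The proofs below do not use them.

We need the following classes of bimodules.

* An *elementary* bimodule is $G\otimes_kF$, where $G$ and $F$ are finitely generated graded-projective left and right $B$-modules.
* A *cellular* bimodule is one obtained from elementary bimodules by shifts, cones and direct sums.
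* The *absolutely acyclic* bimodules form the thick subcategory of the homotopy category generated by the total modules of short exact sequences. The same definition applies to one-sided modules.
* In the homotopy category of bimodules of flat dimension $\le n$, take the smallest triangulated subcategory that is closed under direct sums and contains the total modules of short exact sequences of such bimodules. Let $\mathrm{Ac}_{\mathrm{ffd}}$ be the union of these subcategories over all $n$. Define $\mathrm{Ac}_{\mathrm{fpd}}$ likewise, using projective dimension.

Write $\mathsf H_{\mathrm{fpd}}$ for the homotopy category of bimodules of finite projective dimension.

### 1.2. The comparison theorem

**Theorem 1** (Polishchuk–Positselski [PP, §2.6 and Theorem 3.5.D]).

1. *There is a DG-equivalence $M\mapsto M_C$ from $B$-bimodules to $C$-bimodules, taking $B$ to $C$, and there are natural isomorphisms*
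$$HH^{II}_*(B,M)\cong HH^{II}_*(C,M_C),\qquad HH^{II,*}(B,M)\cong HH^{II,*}(C,M_C).$$

2. *Suppose that the bimodule $B$ has finite flat dimension. Suppose there is a closed map $Q\to B$ with cone in $\mathrm{Ac}_{\mathrm{ffd}}$, where $Q$ is graded-flat and is obtained from elementary bimodules by shifts, cones, filtered colimits and homotopy equivalences. Then $c_*$ is an isomorphism for all coefficients.*

3. *Suppose that the bimodule $B$ has finite projective dimension. Suppose it lies in the smallest triangulated subcategory of $\mathsf H_{\mathrm{fpd}}$ that contains the elementary bimodules and $\mathrm{Ac}_{\mathrm{fpd}}$ and is closed under direct sums. Then $c^*$ is an isomorphism for all coefficients.*

In (3), the direct sums are those which again have finite projective dimension. Section 5 treats the other forms of these hypotheses given in [PP], including their Theorem 3.5.C.

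### 1.3. Earlier proofs

Part (1) generalizes a result of Segal [S]. It is proved in [PP] by embedding $B$ and $C$ in a third curved category, that of QDG-modules.

The main work in [PP] is for (2) and (3), and has three stages.

* The coderived category of modules of finite flat dimension is shown to be equivalent to that of graded-flat modules, and similarly for projective dimension [PP, Theorem 3.2]. This takes four lemmas, an induction on dimension, and results from [P].
* Tor and Ext of the second kind and the comparison maps are constructed again on these categories, and matched with the original ones [PP, §§3.3–3.4].
* The theorem is deduced using h-flat resolutions and semiorthogonal decompositions [PP, §§3.4–3.5].

Later comparison results concern narrower settings. Efimov and Positselski [EP, Appendix B] treat matrix factorizations. Walker [Wa] treats homology for essentially smooth commutative curved algebras. Guan, Holstein, Lazarev and Rasmussen [GHLR] use model structures and Koszul duality over a perfect field to study a different Hochschild cohomology of the second kind. They compare it with the present one under additional conditions on the underlying graded algebra. To my knowledge, [PP] contains the only previous proof of Theorem 1 in full generality.

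### 1.4. What is new

The main contribution is the proof of (2) and (3). We resolve the coefficients and leave the diagonal unresolved. Lemma 4 then turns the question into the acyclicity of $N\otimes E$ or $\operatorname{Hom}(L,E)$ for an explicit acyclic module $E$. These conditions pass to direct sums at once, so none of the three stages above is needed. Part (1) is proved directly by classical Morita theory. We take definitions from [PP], but none of its lemmas.

The method also gives a converse, which I have not found in the literature.

**Theorem 2.** *For any $B$, with no assumption on dimensions, the following are equivalent:*

*(i) $c^*$ is an isomorphism for all coefficients;*

*(ii) there is a closed map $S\to B$ with $S$ cellular and with absolutely acyclic cone.*

*These conditions imply that $c_*$ is an isomorphism for all coefficients. If the bimodule $B$ has finite projective dimension, they are equivalent to the hypothesis of Theorem 1(3).*

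Several ingredients are old. Lemma 3 is standard; its first part is the acyclic assembly lemma [We, 2.7.3]. Dividing a product totalization by a sum totalization is Vogel's device for defining stable homology [G, CCLP]. The module $F_X$ of Section 4, and the observation that elementary bimodules correspond to representable ones, appear in [PP].

## 2. The two kinds of Tor and Ext

We recall the definitions from [HMS] and [PP, §§2.1–2.2].

Let $X=(\cdots\to X^i\xrightarrow{\partial}X^{i+1}\to\cdots)$ be a complex whose terms are complexes with differential $d$. It has two totalizations,
$$\operatorname{Tot}^\oplus X=\bigoplus_iX^i[-i]\ \subset\ \operatorname{Tot}^\Pi X=\prod_iX^i[-i],$$
with differential $D=\partial\pm d$. We call $X$ *exact* if it is exact for $\partial$.

Let $A$ be a CDG-category, $N$ a right module, and $L,M$ left modules. Choose a graded-flat resolution $P_\bullet\to M$, with $P_i$ in position $-i$, and a graded-injective resolution $M\to J^\bullet$. The functors of the second kind are
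$$\operatorname{Tor}^{A,II}(N,M)=\operatorname{Tot}^\Pi(N\otimes_AP_\bullet),\qquad \operatorname{Ext}^{II}_A(L,M)=\operatorname{Tot}^\oplus\operatorname{Hom}_A(L,J^\bullet).$$
As usual, they do not depend on the resolutions, up to canonical isomorphism in the derived category of $k$.

Now let $A$ be a DG-category. A short exact sequence of DG-modules is *proper* if it remains short exact on cohomology, or equivalently on cocycles. Call a module *standard* if it is a direct sum of shifts of representable modules and of cones of their identity maps.

Every module is a proper quotient of a standard one: the representables cover the cocycles, and the cones cover all elements. Put $M^+=\operatorname{Hom}_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. Dualizing such a cover $P\to M^+$ gives a proper embedding $M\to P^+$. We can therefore splice the two resolutions from proper sequences
$$0\to\Omega_{i+1}\to P_i\to\Omega_i\to0,\qquad 0\to\Omega^i\to J^i\to\Omega^{i+1}\to0, \tag{2.1}$$
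where $\Omega_0=\Omega^0=M$, each $P_i$ is standard, and each $J^i$ is the dual of a standard module. With these choices the ordinary functors, those of the first kind, are
$$\operatorname{Tor}^{A}(N,M)=\operatorname{Tot}^\oplus(N\otimes_AP_\bullet),\qquad \operatorname{Ext}_A(L,M)=\operatorname{Tot}^\Pi\operatorname{Hom}_A(L,J^\bullet).$$
The comparison maps $\operatorname{Tor}\to\operatorname{Tor}^{II}$ and $\operatorname{Ext}^{II}\to\operatorname{Ext}$ are the inclusions $\operatorname{Tot}^\oplus\subset\operatorname{Tot}^\Pi$.

## 3. The tail of a resolution

**Lemma 3.** *Let $X$ be an exact complex of complexes.*

*(a) If $X^i=0$ for $i\ll0$, then $\operatorname{Tot}^\oplus X$ is acyclic. If $X^i=0$ for $i\gg0$, then $\operatorname{Tot}^\Pi X$ is acyclic.*

*(b) If $X$ is spliced from proper short exact sequences, then both totalizations are acyclic.*

*Proof.* (a) In either case a nonzero cocycle $x$ has a top component $x^m$, and $\partial x^m=0$. Write $x^m=\partial y^{m-1}$, replace $x$ by $x-Dy^{m-1}$, and repeat. In the first case the process stops. In the second, the $y^i$ form an element $y$ of the product with $Dy=x$.

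(b) The subcomplex $Z\subset X$ of $d$-cocycles is exact, hence so is $X/Z$. On both of them $d=0$, so their totalizations are acyclic. Each totalization of $X$ is an extension of these. ∎

For the rest of this section, fix a DG-category $A$, a left module $M$, and resolutions (2.1). Call $N$ *Tor-good* if the comparison map for $\operatorname{Tor}(N,M)$ is a quasi-isomorphism. Call $L$ *Ext-good* if the one for $\operatorname{Ext}(L,M)$ is. Put
$$\operatorname{Tail}X=\operatorname{Tot}^\Pi X\big/\operatorname{Tot}^\oplus X.$$
Goodness means that $\operatorname{Tail}(N\otimes_AP_\bullet)$, respectively $\operatorname{Tail}\operatorname{Hom}_A(L,J^\bullet)$, is acyclic.

The complex $\operatorname{Tail}X$ does not change when finitely many terms of $X$ are changed. So for any $n\ge0$ we may compute the tails from the exact complexes
$$P^{(n)}=(\cdots\to P_{n+1}\to P_n\to\Omega_n\to0),\qquad J^{(n)}=(0\to\Omega^n\to J^n\to J^{n+1}\to\cdots),$$
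in which $P_i$ and $J^i$ keep their positions. By Lemma 3(b), the DG-modules
$$E_n=\operatorname{Tot}^\oplus P^{(n)},\qquad E^n=\operatorname{Tot}^\Pi J^{(n)}$$
are acyclic. They do not depend on $N$ or $L$.

**Lemma 4.** *A module $N$ of flat dimension $\le n$ is Tor-good if and only if $N\otimes_AE_n$ is acyclic. A module $L$ of projective dimension $\le n$ is Ext-good if and only if $\operatorname{Hom}_A(L,E^n)$ is acyclic.*

*Proof.* Since $N\otimes_A-$ preserves sums and $\operatorname{Hom}_A(L,-)$ preserves products, there are exact sequences
$$0\to N\otimes_AE_n\to\operatorname{Tot}^\Pi(N\otimes_AP^{(n)})\to\operatorname{Tail}(N\otimes_AP_\bullet)\to0,$$
$$0\to\operatorname{Tot}^\oplus\operatorname{Hom}_A(L,J^{(n)})\to\operatorname{Hom}_A(L,E^n)\to\operatorname{Tail}\operatorname{Hom}_A(L,J^\bullet)\to0.$$
For the classical Tor and Ext of the underlying graded modules, dimension shifting gives, for $j\ge1$,
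$$\operatorname{Tor}_j(N,\Omega_n)=\operatorname{Tor}_{j+n}(N,M)=0,\qquad \operatorname{Ext}^j(L,\Omega^n)=\operatorname{Ext}^{j+n}(L,M)=0.$$
Thus $N\otimes_AP^{(n)}$ and $\operatorname{Hom}_A(L,J^{(n)})$ are exact. By Lemma 3(a), the middle term of the first sequence and the left term of the second are acyclic. ∎

**Proposition 5.**

*(a) The Tor-good modules form a thick subcategory of the homotopy category, containing all absolutely acyclic modules. So do the Ext-good modules.*

*(b) A direct sum of Tor-good modules is Tor-good if it has finite flat dimension. A direct sum of Ext-good modules is Ext-good if it has finite projective dimension.*

*(c) Representable modules are Ext-good. A module of finite flat dimension is Tor-good if it is obtained from representable modules by shifts, cones, filtered colimits and homotopy equivalences.*

*Proof.* (a) The two tails are DG-functors of $N$ and of $L$, so they respect shifts, cones and homotopies. They are exact, because the $P_i$ are graded-flat and the $J^i$ are graded-injective. Hence they take total modules of short exact sequences to acyclic complexes.

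(b) If the sum has dimension $\le n$, so does every summand. Apply Lemma 4 with this $n$, using
$$\Big(\bigoplus N_\alpha\Big)\otimes_AE_n=\bigoplus(N_\alpha\otimes_AE_n),\qquad \operatorname{Hom}_A\Big(\bigoplus L_\alpha,E^n\Big)=\prod\operatorname{Hom}_A(L_\alpha,E^n).$$

(c) If $L$ and $N$ are representable, then $\operatorname{Hom}_A(L,E^n)$ and $N\otimes_AE_n$ are values of $E^n$ and $E_n$ at objects of $A$, hence acyclic for every $n$. The four listed operations preserve acyclicity of $N\otimes_AE_n$, whatever the dimensions of the intermediate modules. Apply Lemma 4. ∎

## 4. Proof of Theorem 1

It remains to pass from $B$ to $C$.

**Lemma 6.** *There is an equivalence $M\mapsto M_C$ from graded $B$-bimodules to graded $C$-bimodules which lifts to a DG-equivalence on bimodules with differential. It takes $B$ to $C$, and the elementary bimodules exactly to the representable $C^e$-modules. There is a natural isomorphism*
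$$N_C\otimes_{C^e}M_C\cong N\otimes_{B^e}M, \tag{4.1}$$
*compatible with differentials.*

*Proof.* Regard a small category as the ring $\bigoplus_{X,Y}\operatorname{Hom}(Y,X)$. The finite sums of distinct identity maps $e_X$ serve as local units.

For $F\in C$, let $F^\vee=\operatorname{Hom}_B(F,B)$, with $d\varphi=d\circ\varphi-(-1)^{|\varphi|}\varphi\circ d$. Then
$$(d^2\varphi)(x)=h\varphi(x)-\varphi(x)h+\varphi(xh)=h\varphi(x),$$
so $F^\vee$ is a left $B$-module. By the symmetric construction and biduality, every finitely generated graded-projective left module has this form.

Put $U=\bigoplus_{F\in C}F$, a $C$–$B$-bimodule, and $V=\bigoplus_{F\in C}F^\vee$, a $B$–$C$-bimodule. By the Leibniz rule, the bimodule maps
$$\alpha\colon U\otimes_BV\to C,\quad \alpha(u\otimes\varphi)(x)=u\,\varphi(x),$$
$$\beta\colon V\otimes_CU\to B,\quad\beta(\varphi\otimes u)=\varphi(u)$$
are closed. The map $\alpha$ is bijective, because each $F$ is finitely generated and graded-projective.

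For an object $X$ of $B$, let $F_X$ be the free graded right module on generators $a=ae_X$ and $a'=a'e_X$ of degrees $0$ and $1$. Set
$$da=a',\qquad da'=-ah_X,$$
and extend by the Leibniz rule. Then $d^2x=-xh$, so $F_X\in C$. The coordinate map $\varphi(ab+a'b')=b$ satisfies $\beta(\varphi\otimes a)=e_X$. Hence $\beta$ is surjective.

For $s=\psi\otimes v$ and $t=\varphi\otimes u$ we have
$$\beta(s)\,t=\psi\,\alpha(v\otimes\varphi)\otimes u=\psi\otimes v\,\varphi(u)=s\,\beta(t).$$
By linearity this holds for all $s,t$. Given $t\in\ker\beta$, choose $s$ such that $\beta(s)$ is a local unit fixing $t$. Then $t=0$. So $\beta$ is bijective.

It follows that
$$M_C=U\otimes_BM\otimes_BV$$
defines an equivalence with inverse $V\otimes_C-\otimes_CU$, both with and without differentials. (The inner curvature terms cancel in each tensor product.) The map $\alpha$ gives $B_C\cong C$ and
$$(F^\vee\otimes_kF')_C\cong Ce_F\otimes_ke_{F'}C,$$
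which is the general representable $C^e$-module.

Finally, $N\otimes_{B^e}M$ is the tensor product of $N$ and $M$ over $B$ on both sides, that is, around a circle. Likewise $N_C\otimes_{C^e}M_C$ is the circular tensor product of $U,N,V,U,M,V$. Contracting the two adjacent pairs $V\otimes_CU$ by $\beta$ gives (4.1). ∎

This is the correspondence of coefficients used in [PP]; compare the formulas in the proof of their Theorem 3.5.A. Being an equivalence at both levels, it preserves exact sequences, colimits, shifts, cones, homotopies, graded-projectivity and graded-injectivity. By (4.1) it preserves graded-flatness. Hence it also preserves flat and projective dimension.

**Proof of Theorem 1.** (1) Let $P_\bullet$ and $J^\bullet$ be a graded-flat and a graded-injective resolution of $M$. Their images are resolutions of $M_C$ of the same types, and Lemma 6 gives
$$B\otimes_{B^e}P_\bullet\cong C\otimes_{C^e}(P_\bullet)_C,\qquad \operatorname{Hom}_{B^e}(B,J^\bullet)\cong\operatorname{Hom}_{C^e}(C,(J^\bullet)_C).$$
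Totalizing proves (1).

For (2) and (3), take $A=C^e$ and fix any coefficient module. Call a $B$-bimodule good if its image is good. We must show that $B$ is good.

(2) By Proposition 5(a,b), every object of $\mathrm{Ac}_{\mathrm{ffd}}$ is Tor-good. By 5(c), so is $Q$. By 5(a), so is $B$.

(3) By Proposition 5(a,b), every object of $\mathrm{Ac}_{\mathrm{fpd}}$ is Ext-good. By 5(c), so are the elementary bimodules. By 5(a,b) again, so is everything they generate in $\mathsf H_{\mathrm{fpd}}$, including $B$. ∎

## 5. The other forms of the hypotheses

This section checks the remaining variants stated in [PP]. Some are phrased in Verdier quotients, so we use two standard facts [N, Corollary 3.2.11 and the dual of Lemma 9.1.5]. Let $\mathsf K$ be a triangulated subcategory of $\mathsf T$.

* If $\mathsf T$ has direct sums and $\mathsf K$ is closed under them, then $\mathsf T\to\mathsf T/\mathsf K$ preserves direct sums.
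* If $\operatorname{Hom}_{\mathsf T}(S,\mathsf K)=0$, then $\operatorname{Hom}_{\mathsf T}(S,Y)=\operatorname{Hom}_{\mathsf T/\mathsf K}(S,Y)$ for all $Y$.

Note that cellular bimodules are graded-projective. By Proposition 5 they are both Tor-good and Ext-good.

**Finite global dimension** [PP, Theorem 3.5.C]. Suppose the graded category $B^e$ has finite weak global dimension. The coderived category of bimodules is then the quotient of the homotopy category by $\mathrm{Ac}_{\mathrm{ffd}}$. The Tor-good bimodules form a thick subcategory that contains $\mathrm{Ac}_{\mathrm{ffd}}$ and is closed under all direct sums. So if the elementary bimodules generate the coderived category as a triangulated category with direct sums, every bimodule is Tor-good, and $c_*$ is an isomorphism. The same argument applies to $c^*$ when the global dimension is finite.

The alternative hypothesis for $c_*$ is that the weak global dimension is finite and every graded-flat bimodule is obtained from elementary ones by the operations of Proposition 5(c). Then $B$ has a finite resolution by Tor-good bimodules, so it is Tor-good by 5(a).

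**The quotient form of (3).** Suppose that $B$ lies in the smallest triangulated subcategory of $\mathsf H_{\mathrm{fpd}}/\mathrm{Ac}_{\mathrm{fpd}}$ that contains the elementary bimodules and is closed under direct sums.

For $K\in\mathrm{Ac}_{\mathrm{fpd}}$ the module $K_C$ is acyclic. Hence $\operatorname{Hom}_{B^e}(S,K)$ is acyclic for elementary $S$, and therefore for cellular $S$. By the second fact, the cellular bimodules form a full triangulated subcategory of the quotient, and their direct sums remain direct sums there. So some closed map $S\to B$, with $S$ cellular, becomes invertible in the quotient. Its cone lies in the thick closure of $\mathrm{Ac}_{\mathrm{fpd}}$, and thus $B$ is Ext-good.

**Categorical sums in (3).** Allowing all coproducts that exist in $\mathsf H_{\mathrm{fpd}}$ changes nothing. If $L$ is such a coproduct of objects $L_\alpha$, each $L_\alpha$ is a homotopy retract of $L$. It is therefore homotopy equivalent to the mapping telescope of an endomorphism of $L$. These telescopes have projective dimension at most that of $L$. Their ordinary direct sum thus lies in $\mathsf H_{\mathrm{fpd}}$ and is homotopy equivalent to $L$.

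**Free modules.** The modules $F_X$ are graded-free. So all the proofs remain valid with finitely generated free modules in place of projective ones, both in $C$ and in the definition of elementary bimodules.

## 6. Proof of Theorem 2

Cellular and absolutely acyclic bimodules are Tor-good and Ext-good for all coefficients. Hence (ii) implies both (i) and the assertion about $c_*$.

Assume (i). By Lemma 6 we may work over $A=C^e$. Let $P_\bullet\to C$ be a resolution as in (2.1). By Lemma 3(b), $\operatorname{Tot}^\oplus P_\bullet\to C$ is a quasi-isomorphism. Its source is the union of the cellular modules $\operatorname{Tot}(P_m\to\cdots\to P_0)$. Their mapping telescope $S$ is cellular and maps quasi-isomorphically to $C$. Let $K$ be the cone of $S\to C$. It is acyclic, and we show that it is absolutely acyclic.

Take $K$ itself as the coefficient module, with resolution $\varepsilon\colon K\to J^\bullet$ as in (2.1). Both $S$ and $C$ are Ext-good, so $K$ is Ext-good. The ordinary $\operatorname{Ext}_A(K,K)$ vanishes because $K$ is acyclic. Therefore $\operatorname{Tot}^\oplus\operatorname{Hom}_A(K,J^\bullet)$ is acyclic.

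In particular the cocycle $\varepsilon$ equals $Dy$, where $y$ has only finitely many components, say in positions below $n$, with $n\ge1$. Then $y$ is a null-homotopy of the map
$$\varepsilon\colon K\to T=\operatorname{Tot}(J^0\to\cdots\to J^{n-1}\to\Omega^n).$$
So the cone of this map is isomorphic to $T\oplus K[1]$. The cone is also the total module of a finite exact complex, hence absolutely acyclic. Thus $K$ is absolutely acyclic, which proves (ii).

Finally, assume (ii) and suppose that the diagonal has finite projective dimension. Then so does the cone $K$ of the map in (ii). Let $K'$ be the total module of a finite graded-projective resolution of $K$. The cone of $K'\to K$ is absolutely acyclic and lies in $\mathrm{Ac}_{\mathrm{fpd}}$. Hence $K'$ is absolutely acyclic.

The DG-functor $\operatorname{Hom}_A(K',-)$ is exact, so it takes absolutely acyclic modules to acyclic complexes. Applying it to $K'$ shows that $K'$ is contractible. Therefore $K\in\mathrm{Ac}_{\mathrm{fpd}}$, and the hypothesis of Theorem 1(3) holds. The reverse implication is Theorem 1(3) itself. ∎
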